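# A short proof of exponential convergence for the Coulomb discrepancy flow on a closed manifold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boufadène and Vialard proved that, on a closed Riemannian manifold, the Wasserstein gradient flow of the Coulomb discrepancy has a global Hölder solution for Hölder data. They also proved that it converges exponentially when the data are positive. We give a short proof by one application of Banach's fixed point theorem on an arbitrarily long time interval. A linear estimate for the Dini seminorm provides the invariant set. A single energy identity provides the contraction, the uniqueness and the decay.

## 1. The theorem

Let $M$ be a closed connected Riemannian manifold of dimension $n$, with distance $d$. Integrals are taken against the volume measure. The Green function $G$ is symmetric and smooth off the diagonal. It satisfies $-\Delta G(\cdot,y)=\delta_y-1/|M|$, $\int G(x,y)\,dy=0$, and

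$$|\nabla_x^kG(x,y)|\le C\,d(x,y)^{2-n-k},\qquad k=1,2. \tag{1}$$

See [Au, Theorem 4.13]; on the circle $G$ is explicit. For $f\in L^\infty(M)$ put

$$Vf(x)=-\int\nabla_xG(x,y)f(y)\,dy .$$

Then $Vf$ is the gradient of a $C^1$ function, $\|Vf\|_\infty\le C\|f\|_\infty$, $V1=0$, and $\operatorname{div}Vf=f$ when $\int f=0$.

The Coulomb discrepancy from a target density $\nu$ is

$$E(\mu)=\tfrac12\iint G(x,y)\,(\mu-\nu)(x)\,(\mu-\nu)(y)\,dx\,dy=\tfrac12\|V(\mu-\nu)\|_2^2 .$$

Its Wasserstein gradient flow is

$$\partial_t\mu+\operatorname{div}(\mu v)=0,\qquad v_t=V(\mu_t-\nu). \tag{2}$$

A *solution* of $\partial_t\mu+\operatorname{div}(\mu b)=0$ means a curve of probability densities, bounded and measurable on each $[0,T]\times M$, such that

$$\int\zeta\mu_t=\int\zeta\mu_0+\int_0^t\!\!\int\langle\nabla\zeta,b_s\rangle\mu_s\,ds\qquad\text{for all }t\text{ and all }\zeta\in C^\infty(M).$$

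For $f\in C(M)$ define the modulus of continuity and the Dini seminorm by

$$\omega_f(r)=\sup_{d(x,y)\le r}|f(x)-f(y)|,\qquad [f]=\int_0^1\omega_f(r)\,\frac{dr}{r}.$$

Every Hölder function has $[f]<\infty$.

**Theorem.** *Let $\mu_0,\nu$ be continuous probability densities with $[\mu_0],[\nu]<\infty$. Put $\lambda=\min(\min\mu_0,\min\nu)\ge0$ and $\Lambda=\max(\max\mu_0,\max\nu)$.*

**(a)** *Equation (2) has exactly one solution on $[0,\infty)$ starting from $\mu_0$. It is continuous, and $\lambda\le\mu_t\le\Lambda$.*

**(b)** *If $\mu_0,\nu\in C^{0,\gamma}(M)$ with $0<\gamma\le1$, then $\sup_{t\le T}\|\mu_t\|_{C^{0,\gamma}}<\infty$ for every $T$.*

**(c)** *For all $t\ge0$,*

$$\frac\lambda2\,W_2^2(\mu_t,\nu)\le E(\mu_t)\le e^{-2\lambda t}E(\mu_0).$$

If $\log\mu_0$ and $\log\nu$ are Hölder continuous, all three parts apply with $\lambda>0$. The theorem thus contains the main theorem of [BV], whose stated bounds are $E(\mu_t)\le e^{-\lambda t}E(\mu_0)$ and $W_2^2(\mu_t,\nu)\le\frac4\lambda e^{-\lambda t}E(\mu_0)$.

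### Previous results

Boufadène and Vialard [BV] adapt the method of [MB, BLL]. They solve a singular integral ODE for the particle map in $C^{1,\gamma}$ for a short time. They then exclude blow-up using a logarithmic bound for $\nabla v$, a Schauder estimate and a chain of Gronwall arguments.

Chizat, Colombo, Colombo and Fernández-Real [CCCF] treat bounded densities on the flat torus and obtain the constants in (c). They note that their well-posedness methods extend to manifolds. They develop a Yudovich-type theory, with log-Lipschitz velocities, maximal solutions and a continuation criterion, and then prove the maximum principle and the propagation of regularity. They also remove the lower bound on $\mu_0$.

Chodron de Courcel and Rosenzweig [CR] allow arbitrary initial measures on the torus and prove exponential decay for bounded, uniformly positive targets. These extensions to rougher data and to decay from initial vacuum are not reproved here.

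### What is new

The contribution is the proof. In the Dini seminorm, the natural Picard map of (2) obeys a *linear* estimate, and the repulsive sign bounds all its values in $L^\infty$. The map therefore has an invariant set on every interval $[0,T]$. The identity that gives the decay of $E$ also makes it a contraction there.

The proof dispenses with the following parts of the earlier arguments:

- short-time existence, the blow-up criterion and continuation;
- Schauder estimates, singular integrals on Hölder spaces, and function spaces of maps of $M$;
- the logarithmic interpolation inequality, log-Lipschitz flows and Osgood's lemma.

The individual tools have precedents. Dini continuity was used for the two-dimensional Euler equation by Beirão da Veiga [BdV] and Koch [Ko], and Vishik [Vi] proved a Besov analogue of (4) below. Lemma 1 is classical potential theory. Lemma 2 is a version of the modulated energy identity of [Du, Se]. Both lemmas are proved here. The logistic equation in Step 3 and the dissipation bound in Step 4 appear in [BV]. The length argument in Step 4 is that of Otto and Villani [OV].

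Besides (1), we use the textbook theorems of Cauchy–Lipschitz and Liouville (see [AC, §2]) in the following form.

**Flows.** Let $b$ be a continuous vector field on $[0,T]\times M$ with continuous divergence. Suppose each $b_t$ is Lipschitz, with $\|\nabla b_t\|_\infty\le\ell(t)$ for a continuous function $\ell$. Let $X_{s,t}(x)$ be the position at time $s$ of the trajectory that passes through $x$ at time $t$. Then $X$ is continuous in $(s,t,x)$, and $X_{s,t}$ is Lipschitz with constant $\exp|\int_s^t\ell|$. The push-forward $\mu_t=(X_{t,0})_\#\mu_0$ solves $\partial_t\mu+\operatorname{div}(\mu b)=0$ and has density

$$\mu_t=(\mu_0\circ X_{0,t})\,\exp\Big(-\int_0^t(\operatorname{div}b_s)\circ X_{s,t}\,ds\Big). \tag{3}$$

## 2. Two lemmas

A change of variables increases the Dini seminorm only by an additive term. If $Y:M\to M$ is $e^L$-Lipschitz with $L\ge0$, then $\omega_{f\circ Y}(r)\le\omega_f(e^Lr)$, so

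$$[f\circ Y]\le\int_0^{e^L}\omega_f(r)\,\frac{dr}r\le[f]+2L\|f\|_\infty. \tag{4}$$

**Lemma 1.** *If $[f]<\infty$, then $Vf$ is Lipschitz and $\|\nabla Vf\|_\infty\le C_M(\|f\|_\infty+[f])$.*

*Proof.* Let $h=d(x,x')$. Identify the tangent spaces along a minimizing geodesic from $x$ to $x'$ by parallel transport. Since $V1=0$, we may subtract the constant $f(x)$ from $f$. This gives

$$|Vf(x)-Vf(x')|\le\int|\nabla_xG(x,y)-\nabla_xG(x',y)|\;\omega_f(d(x,y))\,dy .$$

Where $d(x,y)\le2h$, we also have $d(x',y)\le3h$. By (1) with $k=1$, this region contributes at most $Ch\|f\|_\infty$.

Elsewhere the geodesic stays at distance at least $d(x,y)/2$ from $y$. By (1) with $k=2$, the difference of the kernels is at most $Ch\,d(x,y)^{-n}$. In polar coordinates, this region contributes at most

$$Ch\int_0^{\operatorname{diam}M}\omega_f(r)\,\frac{dr}r\le Ch\,([f]+\|f\|_\infty).\qquad\blacksquare$$

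**Lemma 2.** *Let $\mu,\tilde\mu$ solve the continuity equation on $[0,T]$ with bounded fields $b,\tilde b$, where each $\tilde b_t$ is Lipschitz. Put $w_t=V(\mu_t-\tilde\mu_t)$. Then $t\mapsto\|w_t\|_2^2$ is Lipschitz, and for almost every $t$,*

$$\frac12\frac d{dt}\|w\|_2^2=-\int\mu\,\langle b-\tilde b,w\rangle+\int\Big(\langle\nabla_w\tilde b,w\rangle-\tfrac12|w|^2\operatorname{div}\tilde b\Big). \tag{5}$$

*The last integral is at most $(1+\frac n2)\|\nabla\tilde b\|_\infty\|w\|_2^2$.*

*Proof.* Put $\sigma=\mu-\tilde\mu=\operatorname{div}w$ and $j=\mu b-\tilde\mu\tilde b=\mu(b-\tilde b)+\sigma\tilde b$. Subtracting the two equations shows that $w_t-w_0+\int_0^tj_s\,ds$ is orthogonal in $L^2$ to all smooth gradients.

Let $\Pi$ be the orthogonal projection onto the closure of these gradients. Since $\Pi w=w$, we get $w_t=w_0-\int_0^t\Pi j_s\,ds$. Thus $w$ is a Lipschitz curve in $L^2$, and

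$$\frac12\frac d{dt}\|w\|_2^2=-\int\langle j,w\rangle=-\int\mu\,\langle b-\tilde b,w\rangle-\int\sigma\langle\tilde b,w\rangle .$$

It remains to rewrite the last term at a fixed time. If $\sigma$ is smooth, the symmetry of $\nabla w$ gives

$$\operatorname{div}\Big(\langle\tilde b,w\rangle w-\tfrac12|w|^2\tilde b\Big)=\sigma\langle\tilde b,w\rangle+\langle\nabla_w\tilde b,w\rangle-\tfrac12|w|^2\operatorname{div}\tilde b ,$$

so the right side has integral zero. In general, approximate $\sigma$ almost everywhere by uniformly bounded smooth functions $\sigma_k$ of mean zero. By (1), $V\sigma_k\to w$ pointwise and boundedly. The right side contains no derivative of $w$, so its integral is still zero by dominated convergence. $\blacksquare$

## 3. Proof of the theorem

Fix any $T>0$ and put $R=\Lambda e^{\Lambda T}$.

### Step 1. An invariant set

Let $A\ge1$, to be chosen below. Let $\mathcal K$ be the set of continuous functions $\rho:[0,T]\times M\to[0,R]$ such that

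$$\int\rho_t=1\quad\text{and}\quad[\rho_t]\le Ae^{At}\qquad(0\le t\le T).$$

In this step, constants depend on $M,\mu_0,\nu,T$, but **not on $A$**.

Given $\rho\in\mathcal K$, put $b_t=V(\rho_t-\nu)$. This field is continuous, and so is its divergence $\rho-\nu$. By Lemma 1, $\|\nabla b_t\|_\infty\le C_0Ae^{At}$. Integration in time removes the factor $A$, so the flow of $b$ satisfies

$$\operatorname{Lip}(X_{s,t})\le e^{L(t)},\qquad L(t)=C_0e^{At},\qquad 0\le s\le t\le T. \tag{6}$$

Let $\Phi(\rho)_t$ be the push-forward of $\mu_0$ by this flow. By (3),

$$\Phi(\rho)_t=(\mu_0\circ X_{0,t})\,\exp\int_0^t(\nu-\rho_s)\circ X_{s,t}\,ds. \tag{7}$$

This function is continuous in $(t,x)$ and has mass one. Since $\rho\ge0$, the exponent is at most $\Lambda T$, so $0\le\Phi(\rho)\le R$.

The map $(p,q)\mapsto pe^q$ is Lipschitz on $[0,\Lambda]\times(-\infty,\Lambda T]$. Using this, and then (4) and (6), we obtain

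$$
\begin{aligned}
[\Phi(\rho)_t]&\le C\Big([\mu_0\circ X_{0,t}]+\int_0^t[(\nu-\rho_s)\circ X_{s,t}]\,ds\Big)\\
&\le C'\Big(1+L(t)+\int_0^tAe^{As}\,ds\Big)\le C_1e^{At}.
\end{aligned}
$$

Choose $A=\max(1,C_1,[\nu])$. Then $\Phi(\mathcal K)\subset\mathcal K$, and $\mathcal K$ contains the constant curve $\nu$.

### Step 2. Existence and uniqueness

Put $B=R^2+(n+2)C_0Ae^{AT}$, and give $\mathcal K$ the metric defined by

$$d_{\mathcal K}(\rho,\tilde\rho)^2=\sup_{t\le T}\,e^{-(B+4)t}\,\|V(\rho_t-\tilde\rho_t)\|_2^2 .$$

*Completeness.* Let $S$ be the set of continuous probability densities $f\le R$ with $[f]\le Ae^{AT}$. It is closed in $C(M)$ by Fatou's lemma. It is equicontinuous because $\omega_f(r)\log(1/r)\le[f]$ for $r<1$. Hence $S$ is compact.

The map $V:S\to L^2$ is continuous and injective, so its inverse is uniformly continuous. A $d_{\mathcal K}$-Cauchy sequence therefore converges uniformly on $[0,T]\times M$. Its limit lies in $\mathcal K$, again by Fatou's lemma, and uniform convergence implies convergence in $d_{\mathcal K}$.

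*Contraction.* Take $\rho,\tilde\rho\in\mathcal K$, with fields $b,\tilde b$, and apply Lemma 2 to $\Phi(\rho)$ and $\Phi(\tilde\rho)$:

$$\frac d{dt}\|w\|_2^2\le2R\|b-\tilde b\|_2\|w\|_2+(n+2)\|\nabla\tilde b\|_\infty\|w\|_2^2\le\|b-\tilde b\|_2^2+B\|w\|_2^2 .$$

Here $w_0=0$ and $b-\tilde b=V(\rho-\tilde\rho)$. Gronwall's lemma gives

$$\|w_t\|_2^2\le d_{\mathcal K}(\rho,\tilde\rho)^2\int_0^te^{B(t-s)}e^{(B+4)s}\,ds\le\tfrac14\,e^{(B+4)t}\,d_{\mathcal K}(\rho,\tilde\rho)^2 .$$

So $\Phi$ is a contraction with constant $\frac12$. Its fixed point is a continuous solution of (2) on $[0,T]$.

*Uniqueness.* Apply Lemma 2 with $\tilde\mu$ the fixed point and $\mu$ any solution of (2) starting from $\mu_0$. Now $b-\tilde b=w$, so the first term on the right of (5) is nonpositive. Hence $\frac d{dt}\|w\|_2^2\le B\|w\|_2^2$, which forces $w=0$ and $\mu=\tilde\mu$.

Since $T$ was arbitrary, there is a unique solution $\mu$ on $[0,\infty)$. From now on, $X$ is the flow of its velocity $v$.

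### Step 3. Pointwise bounds and Hölder continuity

Fix $t\le T$ and $x\in M$. Put $m(s)=\mu_s(X_{s,t}(x))$ and $a(s)=\nu(X_{s,t}(x))$. At the fixed point, (7) reads $m(s)=m(0)\exp\int_0^s(a-m)$. Thus

$$m'=m(a-m).$$

We have $m'\le0$ when $m>\Lambda$, and $m'\ge0$ when $0\le m<\lambda$. So $m$ stays in $[\lambda,\Lambda]$, which completes (a).

For (b), let $H$ bound the $\gamma$-Hölder seminorms of $\mu_0$ and $\nu$. Define $\tilde m,\tilde a$ in the same way from a second point $y$. By (6), both $|m(0)-\tilde m(0)|$ and $\sup_{[0,t]}|a-\tilde a|$ are at most $\varepsilon=He^{\gamma L(t)}d(x,y)^\gamma$. Moreover,

$$(m-\tilde m)'=(a-m-\tilde m)(m-\tilde m)+\tilde m\,(a-\tilde a).$$

The coefficient $a-m-\tilde m$ is at most $\Lambda$, and the last term has absolute value at most $\Lambda\varepsilon$. Integrating this linear equation gives

$$|\mu_t(x)-\mu_t(y)|=|m(t)-\tilde m(t)|\le2e^{\Lambda t}He^{\gamma L(t)}\,d(x,y)^\gamma .$$

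This proves (b).

### Step 4. Exponential convergence

Apply Lemma 2 once more, with $\tilde\mu=\nu$ and $\tilde b=0$, so that $w=b=v$. Writing $E(t)=E(\mu_t)$, we get

$$-E'(t)=D(t):=\int|v_t|^2\mu_t\ge2\lambda E(t).$$

Hence $E(t)\le e^{-2\lambda t}E(0)$.

For the bound on $W_2$ we may assume $\lambda>0$. While $E>0$, we have

$$\sqrt D\le\frac{D}{\sqrt{2\lambda E}}=-\frac d{dt}\sqrt{2E/\lambda}.$$

If $E$ reaches zero, then $E$ and $D$ vanish from then on. For $s>t$, the map $X_{s,t}$ transports $\mu_t$ to $\mu_s$. Minkowski's inequality therefore gives

$$W_2(\mu_t,\mu_s)\le\Big\|\int_t^s|v_r|\circ X_{r,t}\,dr\Big\|_{L^2(\mu_t)}\le\int_t^s\sqrt{D(r)}\,dr\le\sqrt{2E(t)/\lambda}.$$

Finally, $|\int\zeta(\mu_s-\nu)|\le\|\nabla\zeta\|_2\sqrt{2E(s)}\to0$ for every smooth $\zeta$. So $\mu_s\to\nu$ weakly, and hence in $W_2$ because $M$ is compact. Letting $s\to\infty$ proves (c). $\blacksquare$

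**Remark.** A separate result of [BV] states that from every $\mu\ne\nu$ there starts a curve, $\frac12$-Hölder in $W_2$, along which $E$ strictly decreases. For probability measures with $0<E(\mu)<\infty$ and $W_2(\mu,\nu)<\infty$, on $M$ or on $\mathbb R^n$, the segment $\mu^s=(1-s)\mu+s\nu$ is such a curve. Indeed, $E(\mu^s)=(1-s)^2E(\mu)$, and leaving the common mass in place gives $W_2^2(\mu^s,\mu^{s'})\le|s-s'|\,W_2^2(\mu,\nu)$.
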